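\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\pv}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\Hbar}{\ensuremath{\overline{\mathbf H}}}
\newcommand{\FH}{\widehat F_{\overline{\mathbf H}}(X)}
\newcommand{\XX}{\mathscr X}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{section}

\title[Maximal Subgroups over an Arbitrary Variety of Groups]{Maximal
Subgroups of Free Profinite Monoids over an Arbitrary Variety of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-trivial variety $\pv H$ of finite groups, we prove that the
maximal subgroup of the minimal ideal of a finitely generated, non-procyclic,
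free pro-$\Hbar$ monoid is a free pro-$\pv H$ group of countable rank. So is
the group associated to any non-periodic coded shift. This removes all the
restrictions on $\pv H$, as well as soficity, from theorems of Steinberg and of
Costa and Steinberg. We also prove Steinberg's conjecture on the
idempotent-generated part of the minimal ideal, and show that the maximal
subgroups of the monoid are exactly the metrizable $\pv H$-projective groups.
\end{abstract}
\maketitle

\section{Introduction}
In answer to a question of Margolis, Steinberg~\cite{Steinberg} proved that the
minimal ideal of a finitely generated free profinite monoid has a free
profinite maximal subgroup. His theorem has a relative form. For a variety
$\pv H$ of finite groups, let $\Hbar$ be the variety of all finite monoids with
subgroups in $\pv H$, and let $\FH$ be the free pro-$\Hbar$ monoid on a finite
set $X$ with $|X|\geq 2$. He showed that the maximal subgroup of the minimal
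ideal of $\FH$ is free pro-$\pv H$ of countable (meaning countably infinite)
rank, provided that
\begin{itemize}
\item[(a)] $\pv H$ is closed under extension, and
\item[(b)] $\pv H$ contains groups of infinitely many prime orders.
\end{itemize}
He noted that the conclusion also holds for the variety of $p$-groups, and
suggested that (b) is superfluous.

The minimal ideal is the case of the full shift in a construction of Almeida,
which attaches a maximal subgroup $G_{\pv H}(\XX)$ of $\FH$ to each irreducible
shift $\XX\subseteq X^{\mathbb Z}$. These groups are not always
free~\cite{Almeida,Presentations}. Costa and
Steinberg~\cite{CostaSteinberg} proved that $G_{\pv H}(\XX)$ is free
pro-$\pv H$ of countable rank if $\XX$ is non-periodic, (a) and (b) hold, and
\begin{itemize}
\item[(c)] $\XX$ is sofic and the syntactic monoid of its language lies in
$\Hbar$.
\end{itemize}
This is the strongest extension of Steinberg's theorem known to us; see also
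the survey~\cite[Theorem~4.9]{Survey}.

We dispense with (a) and (b), and replace (c) by a much weaker condition that
does not involve $\pv H$. A shift is \emph{coded}~\cite{BlanchardHansel} if its
language consists of the factors of the words in some subsemigroup of $X^+$.
Coded shifts form an uncountable class, containing the irreducible sofic
shifts, the synchronized shifts, the $\beta$-shifts and the Dyck shifts.

\begin{Thm}\label{free}
Let $\pv H$ be any non-trivial variety of finite groups and let $X$ be a finite
set with $|X|\geq 2$. Let $S$ be a non-commutative subsemigroup of $X^+$ and let
$e$ be an idempotent in the minimal ideal $I$ of its closure
$\ov S\subseteq\FH$. Then the maximal subgroup $G_e$ of $\FH$ at $e$ is a free
pro-$\pv H$ group of countable rank.

In particular, this is true of the maximal subgroup of the minimal ideal of
$\FH$, and of $G_{\pv H}(\XX)$ for every non-periodic coded shift
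$\XX\subseteq X^{\mathbb Z}$.
\end{Thm}

Thus $\pv H$ may now be the variety of $\{2,3\}$-groups, of nilpotent groups,
of metabelian groups, or the variety generated by any one non-trivial finite
group.

Under (a) and (b), Steinberg also proved that the natural map from the maximal
subgroup of the minimal ideal onto the free pro-$\pv H$ group on $X$ has a free
kernel~\cite[Theorem~2]{Steinberg}. He conjectured that freeness persists for
the smaller group one gets by keeping only limits of products of idempotents of
the minimal ideal~\cite[Conjecture~3]{Steinberg}. The next theorem, with
$S=X^+$, contains both statements and does not assume (b).

\begin{Thm}\label{idempotents}
In the setting of Theorem~\ref{free}, let $D_e$ be the maximal subgroup at $e$
of the closed subsemigroup generated by the idempotents of $I$. If $\pv H$ is
closed under extension, then every closed subgroup $D$ with
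$D_e\leq D\leq G_e$ is a free pro-$\pv H$ group of countable rank.
\end{Thm}

Here (a) cannot simply be omitted; see the end of Section~\ref{s:proofs}.

The same method determines which groups occur at the remaining idempotents. A
pro-$\pv H$ group $P$ is \emph{$\pv H$-projective} if, for each epimorphism
$H\onto K$ with $H\in\pv H$, every continuous homomorphism $P\to K$ lifts to a
continuous homomorphism $P\to H$. Rhodes and Steinberg~\cite{Projective} proved
that closed subgroups of $\FH$ are projective whenever $\pv H$ is closed under
extensions with abelian kernel in $\pv H$. Which projective groups are
\emph{maximal} subgroups is a separate problem. In particular, Zalesskii asked
whether a free pro-$p$ group can be a maximal subgroup of a free profinite
monoid (see~\cite{Presentations,Pronilpotent}).

\begin{Thm}\label{classification}
Let $\pv H$ and $X$ be as in Theorem~\ref{free}. The following are equivalent
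for a profinite group $P$:
\begin{enumerate}
\item $P$ is isomorphic to a maximal subgroup of $\FH$;
\item $P$ is a metrizable $\pv H$-projective pro-$\pv H$ group;
\item $P\cong G_{\pv H}(\XX)$ for some minimal shift
$\XX\subseteq X^{\mathbb Z}$.
\end{enumerate}
\end{Thm}

Free pro-$p$ groups are projective profinite groups~\cite{RZ}, so Zalesskii's
question has a positive answer.

As in~\cite{Steinberg,CostaSteinberg}, we obtain freeness from Iwasawa's
criterion. Those papers solve embedding problems inside iterated wreath
products, and need (a) and (b) to keep the products in $\Hbar$. We instead cut a
word at the occurrences of a marker and multiply together labels assigned to
the pieces, an operation that creates no new groups. It is a variant of
Sch\"utzenberger's construction with codes of bounded synchronization delay,
which Diekert and Walter~\cite{DiekertWalter} treated for arbitrary $\pv H$. The
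use of return words to study maximal subgroups comes from Almeida and
Costa~\cite{Presentations}. The idea of producing a maximal subgroup from a
nested sequence of codes, which enters into Theorem~\ref{classification}, comes
from Almeida's work on substitutions~\cite{Almeida} and its $S$-adic
development by Almeida, Costa and Goulet-Ouellet~\cite{Sadic}. (We have not had
access to the full text of the sequel~\cite{SadicII}.)

\section{Maximal subgroups and minimal ideals}\label{s:prelim}
This section fixes notation and records two elementary lemmas. For background
we refer to~\cite{Eilenberg,qtheory,RZ}. From now on $\pv H$ is a non-trivial
variety of finite groups and $F=\FH$. The monoid $F$ is metrizable and contains
$X^*$ as a dense submonoid, and $F\setminus\{1\}=\ov{X^+}$ is a clopen ideal. We
write $E(T)$ for the set of idempotents of a semigroup $T$, and $s^\omega$ for
the idempotent $\lim s^{n!}$. If $f$ is an idempotent of a monoid $M$, then
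$G_f$ is the group of units of $fMf$. For $e\in E(F)$ the group $G_e$ is always
taken in $F$; it is a metrizable pro-$\pv H$ group.

A map from $X^*$ to a finite set will be called \emph{recognizable} if it
factors through a homomorphism to a monoid in $\Hbar$. Such a map has a unique
continuous extension to $F$, which we denote by the same symbol. A language is
recognizable if its characteristic function is, that is, if its syntactic
monoid lies in $\Hbar$. A map is recognizable if and only if all its fibres
are. The recognizable languages include the finite ones and are closed under
Boolean operations and concatenation~\cite{Eilenberg,Straubing}.

\begin{Lemma}\label{extend}
Let $e\in E(F)$ and let $\psi\colon G_e\to K$ be a continuous homomorphism to a
finite group. Then there are a continuous homomorphism $\p\colon F\onto M$, with
$M\in\Hbar$ and $\p\inv(1)=\{1\}$, and a homomorphism
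$\beta\colon G_{\p(e)}\to K$ such that $\psi=\beta\p|_{G_e}$.
\end{Lemma}
\begin{proof}
Choose a finite continuous quotient $\p_0\colon F\onto M_0$ so fine that
$\p_0\inv(1)=\{1\}$ and $\psi=\beta_0\p_0|_{G_e}$ for some homomorphism
$\beta_0\colon\p_0(G_e)\to K$. Let $\p$ range over the finite continuous
quotients of $F$ through which $\p_0$ factors. The closed sets
$\p\inv(G_{\p(e)})$ form a downward directed family. Their intersection is
$G_e$, because membership in $G_e$ is expressed by the equations $ege=g$ and
$g^\omega=e$. By compactness, one of them lies in the open set
$\p_0\inv(\p_0(G_e))$. For this $\p$ write $\p_0=\rho\p$. Then
$\rho(G_{\p(e)})\subseteq\p_0(G_e)$, and we take
$\beta=\beta_0\rho|_{G_{\p(e)}}$.
\end{proof}

Let $S$ be a subsemigroup of $X^+$. The minimal ideal $I$ of $\ov S$ is closed
and completely simple. For $e\in E(I)$ the set $e\ov Se$ is a group, contained
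in both $I$ and $G_e$. Put
\[D_e=G_e\cap\ov{\langle E(I)\rangle}.\]
Being a closed subsemigroup of a profinite group, $D_e$ is a group. It is
therefore the group so denoted in Theorem~\ref{idempotents}.

\begin{Lemma}\label{move}
Let $e\in E(I)$ and $u\in S$, and let $\p$ be a continuous homomorphism from $F$
to a finite monoid with $\p(u)=\p(e)$. Then there are an idempotent
$e'\in I\cap uF\cap Fu$ and an isomorphism of profinite groups
$\tau\colon G_e\to G_{e'}$ such that $\tau(D_e)=D_{e'}$ and
$\p\tau=\p|_{G_e}$.
\end{Lemma}
\begin{proof}
Put $q=(eu)^\omega$ and $e'=(uq)^\omega$. Both are idempotents of $I$ with image
$\p(e)$, and $e'\in uF\cap Fu$. Since $I$ is completely simple,
$e\mathrel{\mathscr R}q\mathrel{\mathscr L}e'$; that is,
\[eq=q,\qquad qe=e,\qquad qe'=q,\qquad e'q=e'.\]
These equations show that $\tau(g)=e'gq$ and $h\mapsto qhe$ are mutually inverse
homomorphisms between $G_e$ and $G_{e'}$. Both maps are given by multiplication
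by idempotents of $I$ with image $\p(e)$, which yields the remaining
assertions.
\end{proof}

Finally, let $\XX$ be an irreducible shift and $L(\XX)$ its language of finite
blocks. Exactly one $\mathscr J$-class $J(\XX)$ of $F$ meets $\ov{L(\XX)}$ and
lies $\mathscr J$-below all elements of that set. It is regular, and
$G_{\pv H}(\XX)$ is by definition its maximal
subgroup~\cite[Section~3]{CostaSteinberg}. The factors of an element of $F$ form
a closed set. Hence, to verify that $e\in J(\XX)$, it is enough to check that
$e\in\ov{L(\XX)}$ and that each word of $L(\XX)$ is a factor of $e$.

\section{The proofs of Theorems~\ref{free} and~\ref{idempotents}}\label{s:proofs}
Both theorems will be deduced here from one technical lemma, whose proof
occupies Sections~\ref{s:markers} and~\ref{s:technical}.

An \emph{embedding problem} for a pro-$\pv H$ group $G$ is a pair of continuous
epimorphisms $\psi\colon G\onto K$ and $\alpha\colon H\onto K$ with
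$H\in\pv H$. A \emph{solution} is a continuous epimorphism
$\theta\colon G\onto H$ with $\alpha\theta=\psi$. Iwasawa's
criterion~\cite{Iwasawa}, in the form of~\cite[Corollary~3.5.10]{RZ}, states that
a metrizable pro-$\pv H$ group all of whose embedding problems have solutions is
free pro-$\pv H$ of countable rank.

We recall why closure under extension plays no part in this. The free
pro-$\pv H$ group on a sequence converging to $1$ solves every embedding
problem, since $\psi$ kills almost all of the basis and those basis elements can
be used to cover $\ker\alpha$. Given two metrizable pro-$\pv H$ groups with this
property, one builds a tower of common finite quotients by alternately taking a
finer quotient of one group and solving the resulting problem for the other. If
the quotients are chosen cofinally, both groups are the inverse limit of the
tower.

\begin{Lemma}\label{technical}
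Let $S$ be a non-commutative subsemigroup of $X^+$ and $e$ an idempotent of the
minimal ideal of $\ov S$. Let $\psi\colon G_e\to K$ be a continuous homomorphism
and $\alpha\colon H\onto K$ an epimorphism with $H\in\pv H$. Then there is a
continuous homomorphism $\theta\colon G_e\to H$ such that $\alpha\theta=\psi$
and $\ker\alpha\subseteq\theta(D_e)$.
\end{Lemma}

\subsubsection*{Proof of Theorem~\ref{free}}
If $\psi$ is onto, then the image of the homomorphism $\theta$ of
Lemma~\ref{technical} maps onto $K$ and contains $\ker\alpha$, so it is $H$. By
Iwasawa's criterion, $G_e$ is free pro-$\pv H$ of countable rank.

For $S=X^+$, the ideal $I$ is the minimal ideal of $F$. Suppose next that $\XX$
is a non-periodic coded shift, with $L(\XX)$ the set of factors of $S$. Commuting
words have the same primitive root, so $\XX$ would be periodic if $S$ were
commutative. We have $e\in\ov S\subseteq\ov{L(\XX)}$, and each $s\in S$ is a
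factor of $e=(ese)^\omega$. Thus $e\in J(\XX)$ and
$G_{\pv H}(\XX)\cong G_e$.\qed

\subsubsection*{Proof of Theorem~\ref{idempotents}}
Let $\psi\colon D\onto K$, $\alpha\colon H\onto K$ be an embedding problem for
$D$. We enlarge it to a problem for $G_e$; the same device appears, in terms of
wreath products, in~\cite[Section~2]{Projective}. Choose a finite continuous
quotient $\pi\colon G_e\onto Q$ with $D\cap\ker\pi\leq\ker\psi$. Put
$Q_0=\pi(D)$ and write $\psi=\beta\pi|_D$ with $\beta\colon Q_0\onto K$.

Let $\Phi$ be the abstract free group on symbols $x_q$ ($q\in Q$) and $y_n$
($n\in\ker\alpha$). Define $\gamma\colon\Phi\onto Q$ by $\gamma(x_q)=q$ and
$\gamma(y_n)=1$. The subgroup $\Phi_0=\gamma\inv(Q_0)$ is free, and any Schreier
basis for it contains all the $y_n$. Hence there is a homomorphism
$\rho\colon\Phi_0\to H$ with $\alpha\rho=\beta\gamma|_{\Phi_0}$ and
$\rho(y_n)=n$. It is onto, as its image contains $\ker\alpha$ and maps onto $K$.

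Let $\Phi_1=\ker\gamma$ and let $\Phi_2$ be the intersection of the finitely many
conjugates of $\Phi_1\cap\ker\rho$ in $\Phi$. Each conjugate is normal in
$\Phi_1$, with quotient isomorphic to $\rho(\Phi_1)\leq H$. So
$\Phi_1/\Phi_2\in\pv H$, and closure under extension gives
$\til Q=\Phi/\Phi_2\in\pv H$. The maps $\gamma$ and $\rho$ induce epimorphisms
$\til\gamma\colon\til Q\onto Q$ and
$\til\rho\colon\til\gamma\inv(Q_0)\onto H$, and
$\alpha\til\rho=\beta\til\gamma$ on $\til\gamma\inv(Q_0)$.

Lemma~\ref{technical} provides $\theta\colon G_e\to\til Q$ with
$\til\gamma\theta=\pi$ and
$\ker\til\gamma\subseteq\theta(D_e)\subseteq\theta(D)$. Consequently
$\theta(D)=\til\gamma\inv(Q_0)$, and $\til\rho\theta|_D$ is an epimorphism onto
$H$ satisfying $\alpha\til\rho\theta|_D=\beta\pi|_D=\psi$. Iwasawa's criterion
now applies to $D$.\qed

\medskip
Some hypothesis on $\pv H$ is needed in Theorem~\ref{idempotents}. Let $\pv H$
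consist of the abelian groups of exponent dividing $4$ and let $S=X^+$. Length
modulo $4$ is defined on $F$, and the subgroup $D$ of elements of even length in
$G_e$ contains $D_e$. For $x\in X$, the element $(exe)^2$ has order $2$ and is
not a square in $D$, since its length is $2$ modulo $4$. A free pro-$\pv H$
group is a power of $\mathbb Z/4\mathbb Z$ and has no such element.

\section{Markers}\label{s:markers}
By a \emph{marker} we mean a non-empty recognizable language $U\subseteq X^+$ in
which no word is a proper factor of another. Any single non-empty word is an
example. Occurrences of words of $U$ are allowed to overlap. For $u\in U$ and
$s,t\in X^*$ we have
\begin{equation}\label{sync}
sut\in X^*U\iff ut\in X^*U,
\end{equation}
because a suffix of $sut$ longer than $ut$ has $u$ as a proper factor.

A \emph{cut} of a word $w$ is a prefix of $w$ that belongs to $X^*U$. If
$p_0,\ldots,p_k$ are the cuts of $w$ in order of length, then the words
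$r_1,\ldots,r_k$ defined by $p_i=p_{i-1}r_i$ are the \emph{pieces} of $w$. A
word with fewer than two cuts has no pieces. For $u\in U$, the first cut of $ut$
is $u$ and the last cut of $su$ is $su$. So, by \eqref{sync}, the pieces of
$sut$ are those of $su$ followed by those of $ut$.

Given a monoid $N$ and a map $\lambda\colon X^*\to N$, not necessarily a
homomorphism, define
\[c_\lambda(w)=\lambda(r_1)\cdots\lambda(r_k),\]
where the empty product is $1$. The following proposition is what allows
$\pv H$ to be arbitrary; compare~\cite{DiekertWalter}.

\begin{Prop}\label{cocycle}
Let $U$ be a marker, let $N\in\Hbar$ and let $\lambda\colon X^*\to N$ be
recognizable. Then $c_\lambda$ is recognizable, and its extension to $F$
satisfies
\begin{equation}\label{split}
c_\lambda(sut)=c_\lambda(su)\,c_\lambda(ut)\qquad(s,t\in F,\ u\in\ov U).
\end{equation}
In particular, for each $u\in\ov U$, the map $g\mapsto c_\lambda(ug)$ is a
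continuous semigroup homomorphism $Fu\to N$.
\end{Prop}
\begin{proof}
Write $\lambda=\lambda'\mu$ with $\mu\colon X^*\to M$ a homomorphism and
$M\in\Hbar$. Adjoin a new zero $0$ to $M$ and set $\lambda'(0)=1$; we still have
$M\in\Hbar$. Let $Q$ be the state set of the minimal complete deterministic
automaton of $X^*U$ and let $\iota$ be its initial state. The transition monoid
$T$ of this automaton lies in $\Hbar$. By \eqref{sync}, any word with a factor in
$U$ acts on $Q$ as a constant map.

Let the letters $x\in X$ act on $Z=Q\times M\times N$ by
\[(q,m,n)x=\begin{cases}
(qx,\ m\mu(x),\ n) & \text{if $qx$ is not final},\\
(qx,\ 1,\ n\lambda'(m\mu(x))) & \text{if $qx$ is final}.
\end{cases}\]
Call a transition of the second kind a \emph{reset}. The last coordinate of
$(\iota,0,1)w$ is $c_\lambda(w)$. To prove $c_\lambda$ recognizable it therefore
suffices to show that each subgroup $\Gamma$ of the transition monoid of $Z$
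belongs to $\pv H$. Let $W$ be the semigroup of words representing elements of
$\Gamma$, and let $Z_0\subseteq Z$ be the image of the identity of $\Gamma$.
Then $\Gamma$ acts faithfully on $Z_0$ by permutations.

Suppose first that no reset occurs when a word of $W$ is read from a state of
$Z_0$. Then $w\in W$ acts on $Z_0$ by $(q,m,n)\mapsto(qw,m\mu(w),n)$. Hence
$\Gamma$ is a quotient of the image of $W$ in $T\times M$, and so
$\Gamma\in\pv H$.

Suppose instead that a reset occurs when $w\in W$ is read from
$(q,m,n)\in Z_0$. Replacing $w$ by a power, we may assume that $w$ fixes $Z_0$
pointwise. Choose a word $s$ with $\iota s=q$ and a prefix $w'$ of $w$ with
$qw'$ final. Each of the words $sw^jw'$, $j\geq0$, then has a suffix in $U$. If
all these suffixes began inside $s$, two of them would begin at the same
position, and one would be a proper prefix of the other. This is impossible, so
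some power of $w$ has a factor in $U$ and is constant on $Q$. It follows that
every state of $Z_0$ has first coordinate $q$.

Reading $w$ from any state of $Z_0$ now produces resets at the same moments, and
there is at least one. So the second coordinate reached does not depend on the
starting state. As $w$ fixes $Z_0$ pointwise,
$Z_0\subseteq\{(q,m)\}\times N$. The first two coordinates evolve independently
of the third, so for each $v\in W$ there is $\gamma(v)\in N$ with
\[(q,m,n')v=(q,m,n'\gamma(v))\quad\text{for all }n'\in N.\]
The map $\gamma\colon W\to N$ is a homomorphism and $\gamma(v)$ determines the
action of $v$ on $Z_0$. Thus $\Gamma$ is a quotient of $\gamma(W)\subseteq N$,
and again $\Gamma\in\pv H$.

We have already seen that \eqref{split} holds for words, and it passes to limits.
Finally, if $g=su$ and $h\in Fu$, then \eqref{split} gives
$c_\lambda(ugh)=c_\lambda(usu)c_\lambda(uh)=c_\lambda(ug)c_\lambda(uh)$.
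\end{proof}

We shall use these homomorphisms as lifts. Fix a continuous homomorphism
$\p\colon F\to M$ with $M\in\Hbar$, an idempotent $f\in M$, a homomorphism
$\beta\colon G_f\to K$ and an epimorphism $\alpha\colon H\onto K$ with
$H\in\pv H$. Call $\lambda\colon X^*\to H$ \emph{admissible} if it is
recognizable and
\[\alpha(\lambda(r))=\beta(f\p(r))\quad\text{whenever }f\p(r)\in G_f.\]
Admissible maps exist, since $\lambda(r)$ can be chosen to depend only on
$\p(r)$. Moreover, a map stays admissible if its values at finitely many words
are changed within their cosets of $\ker\alpha$.

\begin{Lemma}\label{lift}
Let $U$ be a marker with $\p(U)=\{f\}$, let $\lambda$ be admissible and let
$u\in\ov U$. If $g\in Fu$ and $f\p(g)\in G_f$, then
$\alpha(c_\lambda(ug))=\beta(f\p(g))$.
\end{Lemma}
\begin{proof}
Since $ug\in\ov{UX^*U}$, there is $w\in UX^*U$ with
$c_\lambda(w)=c_\lambda(ug)$ and $\p(w)=\p(ug)=f\p(g)$. Then
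$w=u_0r_1\cdots r_k$, where $u_0\in U$ and the $r_i$ are the pieces of $w$. Let
$u_i\in U$ be a suffix of the cut $u_0r_1\cdots r_i$. By \eqref{sync} we have
$u_{i-1}r_i\in X^*U$, and so $f\p(r_i)=\p(u_{i-1}r_i)\in fMf$. Therefore
\[\p(w)=(f\p(r_1))\cdots(f\p(r_k)).\]
This product is a unit of the finite monoid $fMf$, so each of its factors lies in
$G_f$. Admissibility gives $\alpha(c_\lambda(w))=\beta(\p(w))$.
\end{proof}

\section{The proof of Lemma~\ref{technical}}\label{s:technical}
The plan is to use a one-word marker and to find elements of $G_e$ whose images
are governed by distinct long pieces, so that they can be prescribed
independently. Write $\psi=\beta\p|_{G_e}$ as in Lemma~\ref{extend}, and put
$f=\p(e)$.

Choose $x,y\in S$ with $xy\neq yx$. Then $xyx$ is not a factor of any power of
$x$. Indeed, the primitive root $x_0$ of $x$ occurs in a power of $x_0$ only
after a multiple of $|x_0|$ letters, so otherwise $y$ would be a power of $x_0$.
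Choose $z\in S$ with $\p(z)=f$. Since $\p(zxyxz)=\p(exyxe)\in G_f$, some power
$u\in S$ of $zxyxz$ has $\p(u)=f$. The word $u$ is not a factor of any power of
$x$.

Take $e'$ and $\tau$ from Lemma~\ref{move}. If $\theta'$ has the required
properties for $e'$ and $\beta\p|_{G_{e'}}$, then $\theta'\tau$ has them for $e$
and $\psi$. We may therefore assume that
\[e=su=ut\quad\text{for some }s,t\in F.\]
In particular, $G_e\subseteq Fu$. We work with the marker $U=\{u\}$. By
Proposition~\ref{cocycle} and Lemma~\ref{lift}, each admissible $\lambda$ yields
a continuous homomorphism
\[\theta_\lambda\colon G_e\to H,\qquad\theta_\lambda(g)=c_\lambda(ug),\]
with $\alpha\theta_\lambda=\psi$. It remains to choose $\lambda$.

Put $\ell=|u|$, and let $v$ be a power of $x$ such that $|v|\geq2\ell$ and
$\p(v)$ is idempotent. The elements $g_i=ev^ie$, $i\geq1$, of $G_e$ all have the
same image $\kappa=\beta(f\p(v)f)$ under $\psi$.

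\begin{Prop}\label{prescribe}
For any $m\geq1$ and any $h_1,\ldots,h_m\in\alpha\inv(\kappa)$, there is an
admissible $\lambda$ with $\theta_\lambda(g_i)=h_i$ for $1\leq i\leq m$.
\end{Prop}
\begin{proof}
For every admissible $\lambda$ we have $c_\lambda(ue)=\theta_\lambda(e)=1$.
Applying \eqref{split} to $ue=uut$ gives $c_\lambda(ut)=c_\lambda(uu)\inv$.
Applying it twice to $ug_i=usuv^iut$ then gives
\begin{equation}\label{finitewords}
\theta_\lambda(g_i)=c_\lambda(usu)\,c_\lambda(uv^iu)\,c_\lambda(ut)
=c_\lambda(uv^iu)\,c_\lambda(uu)\inv.
\end{equation}

As $u$ is not a factor of $v^i$, each occurrence of $u$ in $uv^iu$ overlaps the
initial or the final copy of $u$. So the length of each cut of $uv^iu$ lies in
one of the disjoint intervals
\[[\ell,\ 2\ell)\qquad\text{and}\qquad(\ell+i|v|,\ 2\ell+i|v|].\]
Both intervals are represented, by the cuts $u$ and $uv^iu$. Hence exactly one
piece $r_i$ of $uv^iu$ leads from the first interval to the second. It satisfies
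\[i|v|-\ell<|r_i|\leq i|v|+\ell,\]
whereas all other pieces of $uv^iu$, and all pieces of $uu$, have length at most
$\ell$. Since $|v|\geq2\ell$, we have $\ell<|r_1|<|r_2|<\cdots$.

Thus \eqref{finitewords} reads $\theta_\lambda(g_i)=a_i\lambda(r_i)b_i$, where
$a_i,b_i\in H$ depend only on the values of $\lambda$ on words of length at most
$\ell$. Start with any admissible $\lambda$ and replace $\lambda(r_i)$ by
$a_i\inv h_ib_i\inv$ for $1\leq i\leq m$. This does not affect the $a_i$ and
$b_i$. Nor does it change $\alpha(\lambda(r_i))$, because
$\alpha(h_i)=\kappa=\alpha(\theta_\lambda(g_i))$. The new map is therefore
admissible and has the desired property.
\end{proof}

The inverse $g_i\inv$ lies in the group $e\ov Se\subseteq I$. The elements
$g_i\inv v^i$ and $vg_1\inv$ of $I$ are idempotent, since
$g_i\inv v^ig_i\inv=g_i\inv g_ig_i\inv=g_i\inv$ for all $i$. Hence
\[d_i=(g_i\inv v^i)(vg_1\inv)=g_i\inv g_{i+1}g_1\inv\]
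belongs to $D_e$.

List the elements of $\alpha\inv(\kappa\inv)$ as $k_1,\ldots,k_n$. Pick
$h_1\in\alpha\inv(\kappa)$ and set $h_{i+1}=h_ik_ih_1$ for $1\leq i\leq n$. All
the $h_i$ lie in $\alpha\inv(\kappa)$, so Proposition~\ref{prescribe} gives an
admissible $\lambda$ with $\theta_\lambda(g_i)=h_i$ for $1\leq i\leq n+1$. Then
$\theta_\lambda(d_i)=k_i$ for $1\leq i\leq n$. The subgroup
$\theta_\lambda(D_e)$ thus contains a whole coset of $\ker\alpha$, and hence
contains $\ker\alpha$. Lemma~\ref{technical} is proved, and with it
Theorems~\ref{free} and~\ref{idempotents}.\qed

\section{The proof of Theorem~\ref{classification}}\label{s:classification}
That (3) implies (1) is a matter of definition. The other two implications rest
on Proposition~\ref{cocycle}.

\subsubsection*{Proof that (1) implies (2)}
Let $e\in E(F)$; we must show that $G_e$ is $\pv H$-projective. As $G_1$ is
trivial, assume $e\neq1$. Let $\psi\colon G_e\to K$ be a continuous homomorphism
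and let $\alpha\colon H\onto K$ with $H\in\pv H$. Write $\psi=\beta\p|_{G_e}$ as
in Lemma~\ref{extend}. Put $f=\p(e)$ and $L=X^*\cap\p\inv(f)$. Then
$L\subseteq X^+$ and $e\in\ov L$, and
\[U=L\setminus(X^+LX^*\cup X^*LX^+)\]
is a marker with $\p(U)=\{f\}$. Every word of $L$ has a factor in $U$, so
compactness yields $e=sut$ with $s,t\in F$ and $u\in\ov U$.

The map $g\mapsto tgsu$ is a continuous semigroup homomorphism $G_e\to Fu$.
Taking any admissible $\lambda$, we obtain a continuous homomorphism
$\theta\colon G_e\to H$ given by $\theta(g)=c_\lambda(utgsu)$. The elements
$a=f\p(s)f$ and $b=f\p(t)f$ of the finite monoid $fMf$ satisfy $ab=f$, so
$a\in G_f$ and $b=a\inv$. Hence $f\p(tgsu)=a\inv\p(g)a\in G_f$, and
Lemma~\ref{lift} gives
\[\alpha(\theta(g))=\beta(a)\inv\psi(g)\beta(a).\]
If $h\in H$ has $\alpha(h)=\beta(a)$, then $g\mapsto h\theta(g)h\inv$ lifts
$\psi$.\qed

\medskip
For the last implication, let us call $C$ a \emph{return code} for $u\in X^+$ if
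$C$ is a finite subset of $X^*u$ with at least two elements and $u$ occurs
exactly twice in $ur$ for each $r\in C$. Such a set is a prefix code: if
$r\in C$ were a proper prefix of $r'\in C$, then $u$ would occur three times in
$ur'$. So $C^+$ is free on $C$, and its elements may be regarded as words over
the alphabet $C$.

\begin{Lemma}\label{codes}
Let $C$ be a return code for $u$.
\begin{enumerate}
\item For $r_1,\ldots,r_k\in C$, the prefixes of $ur_1\cdots r_k$ ending in $u$
are exactly the words $ur_1\cdots r_i$, $0\leq i\leq k$.
\item Every map from $C$ to a group in $\pv H$ extends to a continuous
homomorphism on $\ov{C^+}$.
\item If $e$ is an idempotent of $\ov{C^+}$, then $G_e\subseteq\ov{C^+}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Use the marker $\{u\}$. For $r\in C$ the only piece of $ur$ is $r$. By induction
the pieces of $ur_1\cdots r_k$ are $r_1,\ldots,r_k$, which is (1). For (2), extend
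the given map to $\lambda$ on $X^*$ by the value $1$ outside $C$, and restrict
the homomorphism $g\mapsto c_\lambda(ug)$ to $\ov{C^+}\subseteq Fu$.

For (3), let $\lambda$ be the characteristic function of $C$, with values in the
multiplicative monoid $\{0,1\}$. Let $\chi\colon Fu\to\{0,1\}$ be the continuous
homomorphism $g\mapsto c_\lambda(ug)$. A word $w\in X^*u$ is the product of the
pieces of $uw$, so $\chi(w)=1$ if and only if $w\in C^+$. As $X^*u$ is dense in
$Fu$, we get $\chi\inv(1)=\ov{C^+}$. Now $G_e\subseteq Fe\subseteq Fu$, and for
$g\in G_e$ the equation $\chi(g)\chi(g\inv)=\chi(e)=1$ forces $\chi(g)=1$.
\end{proof}

\subsubsection*{Proof that (2) implies (3)}
Choose open normal subgroups $W_1,W_2,\ldots$ of $P$ with trivial intersection,
and continuous homomorphisms $\p_n\colon F\to M_n$ ($n\geq1$), with
$M_n\in\Hbar$, that together separate the points of $F$. For $n\geq0$ we shall
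construct a return code $C_n$ for a word $u_n$, an open normal subgroup $V_n$ of
$P$, and a continuous homomorphism $\theta_n\colon\ov{C_n^+}\to P_n=P/V_n$ with
$\theta_n(C_n)=P_n$. For $n\geq1$ they will satisfy:
\begin{itemize}
\item[(i)] $V_n\leq V_{n-1}\cap W_n$;
\item[(ii)] $C_n\subseteq C_{n-1}^+$, and each word of $C_{n-1}^2$ is a factor of
each word of $C_n$;
\item[(iii)] on $\ov{C_n^+}$, the map $\theta_{n-1}$ is $\theta_n$ followed by the
projection $P_n\to P_{n-1}$;
\item[(iv)] on $\ov{C_n^+}$, the map $\p_n$ factors through $\theta_n$.
\end{itemize}
To begin, take distinct letters $x,y$ and put $u_0=x$, $C_0=\{x,yx\}$ and
$V_0=P$.

Suppose stage $n-1$ is complete, and write $C=C_{n-1}$ and $u=u_{n-1}$. Let $R$
be the image of
\[\eta=(\theta_{n-1},\p_n)\colon\ov{C^+}\to P_{n-1}\times M_n.\]
Choose distinct $a,b\in C$ and $d\geq1$ with $\eta(a^d)$ idempotent. Choose
$z_0\in C^+$ having every word of $C^2$ as a factor and such that $\eta(z_0)$
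lies in the minimal ideal of $R$. Let $z$ be a power of $bz_0ba^d$ for which
$f=\eta(z)$ is idempotent. Then $K=fRf$ is a group in $\pv H$. The first
projection maps $R$ onto $P_{n-1}$ and $f$ to $1$, so it maps $K$ onto $P_{n-1}$.
By $\pv H$-projectivity, $P\to P_{n-1}$ lifts to a continuous homomorphism
$P\to K$. Let $V_n$ be the intersection of its kernel with $W_n$, and let
$j\colon P_n\to K$ be the induced homomorphism. Then (i) holds, and the first
coordinate of $j$ is the projection $P_n\to P_{n-1}$.

For $p\in P_n$ choose $w_p\in C^+$ with $\eta(w_p)=j(p)$. The infinitely many
words $zw_pz^m$, $m\geq1$, all have image $j(p)$. Select two of them, $t_{p,1}$
and $t_{p,2}$, in such a way that the $2|P_n|$ selected words are distinct. Over
the alphabet $C$, each $t_{p,i}$ begins with $b$ and ends with $ba^d$. Let $k$ be
a multiple of $d$ exceeding all their lengths over $C$, and put
\[r_{p,i}=t_{p,i}a^{k-d},\qquad C_n=\{r_{p,i}\mid p\in P_n,\ i=1,2\},\qquad
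u_n=ua^k.\]
Then (ii) holds, and $\eta(r_{p,i})=j(p)$ because $\eta(a^k)=\eta(a^d)$.

We claim that $C_n$ is a return code for $u_n$. Each $r\in C_n$ ends with $ba^k$,
and hence with $u_n$. Consider an occurrence of $u_n=ua^k$ in $u_nr=u(a^kr)$. By
Lemma~\ref{codes}(1), its prefix $u$ ends at a boundary of the factorization of
$a^kr$ over $C$. Since $C$ is a prefix code, the next $k$ factors all equal $a$.
But over $C$ the word $a^kr=a^kb\cdots ba^k$ contains $a^k$ exactly twice, by the
choice of $k$. This proves the claim. By Lemma~\ref{codes}(2) we may now define
$\theta_n$ by $\theta_n(r_{p,i})=p$. The equality $\eta=j\theta_n$ holds on
$C_n$, hence on $\ov{C_n^+}$, and it gives (iii) and (iv).

Let $G=\bigcap_n\ov{C_n^+}$, a closed subsemigroup of $F$. By (i) and (iii), the
$\theta_n$ induce a continuous homomorphism
$\theta\colon G\to\varprojlim P_n=P$. For $p\in P$, the sets
$\theta_n\inv(pV_n)$ are non-empty, compact and decreasing, so $\theta$ is onto.
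By (iv), two elements with the same image under $\theta$ agree under every
$\p_n$, so $\theta$ is injective. Thus $G$ is a profinite group isomorphic to
$P$. If $e$ is its identity, then $G\subseteq G_e$, and Lemma~\ref{codes}(3)
gives the reverse inclusion. Hence $G_e\cong P$.

It remains to exhibit the shift. Let $L$ be the set of factors of the words in
$\bigcup_nC_n$. By (ii), $r^2\in L$ for every $r\in C_n$, so words of $L$ can be
extended within $L$ on either side. Also by (ii), for any $n$, each word of $L$
is a factor of a word of $C_{n+1}^+$. Every sufficiently long word of $L$
therefore contains a word of $C_{n+1}$, and with it all words of $C_n$. So $L$ is
uniformly recurrent, and $L=L(\XX)$ for a minimal shift $\XX$.

Choose $s_n\in C_n$ with $\theta_n(s_n)=1$. By (iii) and (iv),
$\p_m(s_n)=\p_m(e)$ whenever $1\leq m\leq n$. Thus $s_n\to e$ and $e\in\ov L$.
Moreover $e\in\ov{C_{n+1}^+}\subseteq C_{n+1}F$ for all $n$, so (ii) shows that
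each word of $L$ is a factor of $e$. We conclude that $e\in J(\XX)$ and
$G_{\pv H}(\XX)\cong P$.\qed

\end{document}
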